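\documentclass[twoside,centertags]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\V}{\mathscr{V}}
\newcommand{\Op}{\mathrm{Op}(\mathscr{V})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the model structure on non-symmetric operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that non-symmetric operads inherit a model structure from a symmetric monoidal model category satisfying the monoid axiom. Push-outs along free maps are presented by generators and relations, and no normal form is sought. The combinatorial input is that contracting or subdividing an edge of a planar tree preserves the depth-first order of the other vertices.
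\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operad records the operations of a kind of algebra and the ways of composing them. It is non-symmetric when permutations of the variables are not part of the data, which is enough for associative algebras and for $A_\infty$-algebras. When the operations form objects of a model category $\V$, one wants to resolve operads and to form mapping spaces between them. This calls for a model structure on operads whose weak equivalences and fibrations are detected in $\V$.

For symmetric operads, results of this kind go back to Hinich \cite{Hin97,Hin03} and to Berger and Moerdijk \cite{BM03}, and they need strong assumptions on $\V$ or on the operads. Muro found that, in the non-symmetric case, the axioms used for monoids by Schwede and Shipley \cite{SS00} suffice. We give a new proof of his result \cite[Theorem 1.1]{Mur11}.

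\begin{thm}[Muro]\label{main}
Let $\V$ be a closed symmetric monoidal category with a cofibrantly generated model structure satisfying the push-out product axiom and the monoid axiom. Suppose that the generating cofibrations and the generating trivial cofibrations can be chosen with presentable sources. Then the category $\Op$ of non-symmetric operads in $\V$ has a cofibrantly generated model structure whose weak equivalences and fibrations are the morphisms which are so in $\V$ in every arity $n\geq0$. It is right proper if $\V$ is, and combinatorial if $\V$ is.
\end{thm}

The axioms are recalled in Definition \ref{axioms}. An object $X$ is \emph{presentable} if $\V(X,-)$ preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$.

The difficulty lies in the push-out $\cO\to\cP$ of the free operad map on a morphism $f\colon U\to V$. One shows that, in each arity, it is a composite of push-outs of morphisms $E_t\otimes f^{\odot t}$, where $f^{\odot t}$ is a push-out product power. Muro \cite[\S5]{Mur11} builds $\cP$ out of trees in a normal form, with vertices from $\cO$ and from $V$ on alternate levels. He then constructs the compositions and checks the operad axioms and the universal property, each by an induction over such trees. Batanin and Berger \cite[Theorem 8.1]{BB17} recover the model structure, for compactly generated $\V$, from their theory of tame polynomial monads. There the push-out is a colimit over an internal algebra classifier, and the normal forms return as terminal objects in the components of a second classifier. Using the same machinery, Batanin, De Leger and White \cite{BDW23} relax tameness to a homotopical condition called quasi-tameness.

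Our proof uses neither normal forms nor classifiers. The monoid axiom allows arbitrary objects $E_t$, so there is no need to compute them. We define $\cP$ by generators and relations, which gives its operad structure and its universal property at once. We then list the copies of $V$ in each tree in depth-first order. The relations coming from $\cO$ never permute this list (Lemma \ref{order}). Hence $V^{\otimes t}$ splits off as a tensor factor, and $E_t$ is simply what is left.

Several ingredients are borrowed. The filtration by the number of new generators is that of Schwede and Shipley \cite[\S6]{SS00}. Coefficients defined as colimits appear in the filtrations by enveloping operads, see \cite{Har10,PS18}. Applied to the coloured symmetric operad whose algebras are non-symmetric operads, those filtrations involve coinvariants of symmetric groups, which do not arise here. The depth-first order is the path order of \cite[\S3]{Mur11}, and neutralizing symmetries by compatible orderings is in the spirit of Hinich's $\Sigma$-split operads \cite{Hin97}. Our contribution is to apply this order directly to a presentation of $\cP$, which makes the remaining combinatorics unnecessary.

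Besides elementary facts, we quote only the classical description of free operads, Kan's transfer theorem, and a criterion for local presentability. The results of \cite{Mur11} on algebras over an operad, amended in \cite{Mur15}, are not treated here.

\bigskip

\noindent\textbf{Notation.} Throughout, $\V$ is a complete and cocomplete closed symmetric monoidal category, with unit $\unit$ and initial object $0$. In particular $\otimes$ preserves colimits and epimorphisms in each variable. Associativity, unit and symmetry isomorphisms are omitted. No model structure is involved before Section \ref{proof}.

\section{Operads}

In this section we fix terminology and recall how to impose relations on an operad.

A \emph{sequence} is an object $X=\{X(n)\}_{n\geq0}$ of $\V^{\mathbb N}$. An \emph{operad}, always non-symmetric, is a sequence $\cO$ with a unit $u\colon\unit\to\cO(1)$ and compositions
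\[
\circ_i\colon\cO(p)\otimes\cO(q)\longrightarrow\cO(p+q-1),\qquad 1\leq i\leq p,\quad q\geq0,
\]
subject to the usual associativity and unit axioms \cite[\S2]{Mur11}. Limits in $\Op$ are computed aritywise. So are filtered colimits, since $\colim_\alpha(X_\alpha\otimes Y_\alpha)=\colim_\alpha X_\alpha\otimes\colim_\alpha Y_\alpha$ for filtered diagrams.

\begin{defn}
A \emph{relation} $r\sim r'$ on an object $X$ of $\V$ is a pair of morphisms $r,r'\colon R\to X$. A morphism $h$ out of $X$ \emph{respects} it if $hr=hr'$. The \emph{quotient} of $X$ by a set of relations is their joint coequalizer.

Let $\cA$ be an operad. A relation $r\sim r'$ on $\cA(p)$ gives rise to relations on $\cA(p+q-1)$,
\[
\circ_i(r\otimes\id_{\cA(q)})\sim\circ_i(r'\otimes\id_{\cA(q)}),\qquad
\circ_j(\id_{\cA(q)}\otimes r)\sim\circ_j(\id_{\cA(q)}\otimes r').
\]
The \emph{consequences} of a set $S$ of relations on the objects $\cA(p)$ are the relations obtained from $S$ by finitely many such steps, possibly none.
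\end{defn}

\begin{lem}\label{quotient}
Let $\pi\colon\cA\to\cA/S$ be the aritywise quotient of $\cA$ by the consequences of $S$. Then $\cA/S$ is an operad, and $\pi$ is universal among the operad morphisms out of $\cA$ which respect $S$.
\end{lem}

\begin{proof}
The composite $\pi\circ_i\colon\cA(p)\otimes\cA(q)\to(\cA/S)(p+q-1)$ respects the consequences of $S$ in each variable. Since $\otimes$ preserves colimits in each variable, it factors through $\pi\otimes\pi$. This defines the compositions, and the unit is $\pi u$. The axioms are inherited from $\cA$ because tensor products of components of $\pi$ are epimorphisms. An operad morphism which respects $S$ also respects its consequences, so it factors uniquely through $\pi$ as a morphism of sequences. The factorization preserves units, and it preserves compositions because $\pi\otimes\pi$ is an epimorphism.
\end{proof}

For example, let $a\colon\cO\to\cA$ be a morphism between the underlying sequences of two operads. Consider the relations
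\begin{align}
\circ_i(a\otimes a)\sim a\,\circ_i&\colon\ \cO(p)\otimes\cO(q)\longrightarrow\cA(p+q-1),\label{R1}\\
u\sim au&\colon\ \unit\longrightarrow\cA(1),\label{R2}
\end{align}
for all $p$, $q$ and $i$. An operad morphism $h$ out of $\cA$ respects them if and only if $ha$ is an operad morphism.

\section{Trees}

This section describes free operads and contains the combinatorial lemma on which the proof rests.

\begin{defn}
A \emph{tree} is, recursively, either the unit tree $|$, which has one leaf and no vertices, or an expression $C(T_1,\dots,T_r)$, where $r\geq0$ and $T_1,\dots,T_r$ are trees. The latter consists of a bottom vertex $v$ of \emph{arity} $\tilde v=r$ with $T_1,\dots,T_r$ planted on it from left to right. Its leaves and its other vertices are those of the $T_i$. By a \emph{subtree} we mean a subexpression, that is, everything above some edge. The \emph{corolla} with $r$ leaves is $C(|,\dots,|)$. The \emph{grafting} $T\circ_iT'$ is obtained by replacing the $i^{\text{th}}$ leaf of $T$ with $T'$.

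The \emph{path order} on the vertices of $C(T_1,\dots,T_r)$ lists first the bottom vertex, then the vertices of $T_1$ in path order, then those of $T_2$, and so on.
\end{defn}

The free operad on a sequence $X$ is well known to be
\[
\cF(X)(n)=\coprod_{T}\ \bigotimes_{v\in T}X(\tilde v),
\]
where $T$ runs over the trees with $n$ leaves and $v$ over the vertices of $T$; see \cite[Appendix B]{BJT97} and the beginning of \cite[\S5]{Mur11}. Compositions are given by grafting, the unit is the summand of $|$, and $X$ is included as the summands of the corollas. A morphism from $X$ to an operad is extended to $\cF(X)$ by composing along each tree.

It follows that $\Op$ is cocomplete. Indeed, given a diagram of operads $\cO_\alpha$, let $X$ be the colimit of the underlying sequences. By Lemma \ref{quotient}, the colimit in $\Op$ is the quotient of $\cF(X)$ by the relations \eqref{R1} and \eqref{R2} for all the morphisms $\cO_\alpha\to\cF(X)$.

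\begin{defn}
Fix $m\geq0$. A \emph{marked tree} is a tree in which some vertices of arity $m$ are marked. A \emph{move} $c\colon T\to T'$ between marked trees is one of the following modifications of a subtree.
\begin{itemize}
\item A \emph{contraction} replaces
\[
C(T_1,\dots,T_{i-1},C(S_1,\dots,S_q),T_{i+1},\dots,T_p),
\]
where the two displayed vertices are unmarked, with
\[
C(T_1,\dots,T_{i-1},S_1,\dots,S_q,T_{i+1},\dots,T_p),
\]
where the displayed vertex is unmarked.
\item A \emph{subdivision} replaces $S$ with $C(S)$, the new vertex being unmarked.
\end{itemize}
A move keeps the number of leaves, and it identifies the marked vertices of $T$ with those of $T'$.
\end{defn}

\begin{lem}\label{order}
This identification preserves the path order.
\end{lem}

\begin{proof}
List all the vertices in path order. Those of a subtree form a block of consecutive entries. For a contraction, call the displayed vertices $v$ and $w$, and call the merged vertex $v$ again. The block of the modified subtree is
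\[
v,\ T_1,\dots,T_{i-1},\ w,\ S_1,\dots,S_q,\ T_{i+1},\dots,T_p,
\]
and the move just deletes $w$. A subdivision just inserts one entry in the list.
\end{proof}

\begin{rem}
Ordering the vertices level by level would not work. If $x$ and $y$ are marked vertices of arity $0$, then $y$ would precede $x$ in $C(C(x),y)$ and follow it in the contracted tree $C(x,y)$.
\end{rem}

\section{Push-out products}

The \emph{push-out product} of $f\colon U\to V$ and $f'\colon U'\to V'$ is the induced morphism
\[
f\odot f'\colon (U\otimes V')\cup_{U\otimes U'}(V\otimes U')\longrightarrow V\otimes V'.
\]
Put $f^{\odot1}=f$ and $f^{\odot t}=f^{\odot(t-1)}\odot f$, and write $f^{\odot t}\colon Q_t\to V^{\otimes t}$.

A \emph{word} of length $t$ is a tensor product of $t$ factors, each equal to $U$ or to $V$. When $t$ is understood, $W_i$ is the word with $U$ only in place $i$, and $W_{ij}$ is the word with $U$ only in places $i$ and $j$. If a word $W$ has $U$ in place $i$ and $E$ is any object, we denote by $f_i$ the morphism out of $E\otimes W$ which applies $f$ in that place. The following description of $Q_t$ is standard.

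\begin{lem}\label{cube}
Morphisms $E\otimes Q_t\to Z$ correspond bijectively, and naturally in $Z$, to families $\psi_i\colon E\otimes W_i\to Z$, $1\leq i\leq t$, such that $\psi_if_j=\psi_jf_i$ on $E\otimes W_{ij}$ for all $i<j$. The morphism $E\otimes f^{\odot t}$ corresponds to the family $(f_i)$.
\end{lem}

\begin{proof}
This is clear for $t=1$. For $t>1$, the object $E\otimes Q_t$ is the push-out of
\[
E\otimes Q_{t-1}\otimes V\longleftarrow E\otimes Q_{t-1}\otimes U\longrightarrow E\otimes W_t.
\]
By induction, a morphism out of the left term is a family $\psi_1,\dots,\psi_{t-1}$ satisfying the equations with $j<t$. Again by induction, it agrees with $\psi_t$ on the middle term if and only if the equations with $j=t$ hold. The last claim follows by the same induction.
\end{proof}

\section{The push-out along a free map}

Let $s_m\colon\V\to\V^{\mathbb N}$ place an object in arity $m$, with $0$ in the other arities, and put $\cF_m=\cF s_m$. This functor is left adjoint to $\cO\mapsto\cO(m)$. Consider a push-out of operads
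\begin{equation}\label{pushout}
\vcenter{\xymatrix@C=40pt{
\cF_m(U)\ar[r]^{\cF_m(f)}\ar[d]&\cF_m(V)\ar[d]\\
\cO\ar[r]&\cP
}}
\end{equation}
where $f\colon U\to V$ is any morphism in $\V$ and the left arrow is adjoint to $g\colon U\to\cO(m)$. We fix an arity $n$ and describe $\cO(n)\to\cP(n)$.

Let $\cA=\cF(\cO\amalg s_mV)$, with inclusions $a\colon\cO\to\cA$ and $b\colon V\to\cA(m)$. By Lemma \ref{quotient}, $\cP$ is the quotient of $\cA$ by \eqref{R1}, \eqref{R2} and
\begin{equation}\label{R3}
bf\sim ag\colon\ U\longrightarrow\cA(m).
\end{equation}

Let $\cT_t$ be the set of marked trees with $n$ leaves and $t$ marked vertices. For $T\in\cT_t$ put
\[
\cO_T=\bigotimes_{v\in T\text{ unmarked}}\cO(\tilde v).
\]
Distributing tensor products over coproducts, we get
\[
\cA(n)=\coprod_{t\geq0}\ \coprod_{T\in\cT_t}\cO_T\otimes V^{\otimes t}.
\]
Here we agree that \emph{the $i^{\text{th}}$ factor $V$ belongs to the $i^{\text{th}}$ marked vertex in path order}. We denote by $\iota_T$ the inclusion of the summand of $T$.

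A move $c\colon T\to T'$ induces a morphism $\cO_c\colon\cO_T\to\cO_{T'}$, which applies the composition $\circ_i$ of $\cO$ in the case of a contraction, and its unit in the case of a subdivision. Let $\partial_iT\in\cT_{t-1}$ be obtained from $T\in\cT_t$ by erasing the $i^{\text{th}}$ mark, so that $\cO_{\partial_iT}=\cO_T\otimes\cO(m)$. If $W$ is a word of length $t$ with $U$ in place $i$, and $W'$ is the word obtained by deleting that place, then $g$ induces
\[
g_i\colon\cO_T\otimes W\longrightarrow\cO_{\partial_iT}\otimes W'.
\]

\begin{lem}\label{presentation}
The object $\cP(n)$ is the quotient of $\cA(n)$ by the following relations, where $t\geq0$ and $T\in\cT_t$:
\begin{itemize}
\item[(A)] $\iota_T\sim\iota_{T'}(\cO_c\otimes\id)\colon\cO_T\otimes V^{\otimes t}\to\cA(n)$, for each move $c\colon T\to T'$;
\item[(B)] $\iota_Tf_i\sim\iota_{\partial_iT}\,g_i\colon\cO_T\otimes W_i\to\cA(n)$, for $1\leq i\leq t$.
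\end{itemize}
\end{lem}

\begin{proof}
We list the consequences of the defining relations, splitting their sources into summands. The relation \eqref{R1} contracts the edge between the vertices of an unmarked tree with two vertices. The relation \eqref{R2} subdivides the unit tree, and \eqref{R3} erases the mark of a marked corolla. Since $\cA$ composes by grafting, the consequences are obtained by repeatedly grafting marked trees above and below these three patterns. Every occurrence of a pattern in a marked tree arises in this way: graft onto the pattern the subtrees above it, and then graft the result onto the rest of the tree.

Thus \eqref{R1} and \eqref{R2} give one relation for each move $c\colon T\to T'$. It applies $\cO_c$ to the factors of the unmarked vertices, and it carries each factor $V$ to the corresponding marked vertex of $T'$. By Lemma \ref{order}, the resulting permutation of $V^{\otimes t}$ is the identity, so this is (A). Likewise \eqref{R3} gives one relation for each marked vertex. This is (B), because erasing a mark does not change the order of the others.
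\end{proof}

Let $E_t$ be the colimit of the diagram formed by the objects $\cO_T$, $T\in\cT_t$, and the morphisms $\cO_c$. By Lemma \ref{order}, a move $c\colon T\to T'$ is also a move $\partial_iT\to\partial_iT'$, and as such it induces $\cO_c\otimes\id_{\cO(m)}$. Since $-\otimes W$ preserves colimits, the morphisms $g_i$ therefore descend to
\[
g_i\colon E_t\otimes W\longrightarrow E_{t-1}\otimes W'.
\]
For $i<j$ we have the following identities on $E_t\otimes W_{ij}$,
\begin{equation}\label{faces}
g_if_j=f_{j-1}g_i,\qquad g_jf_i=f_ig_j,\qquad g_{j-1}g_i=g_ig_j.
\end{equation}
Indeed, they can be checked on each $\cO_T\otimes W_{ij}$. There the two sides of each identity erase the same marks and apply the same morphism, $f$ or $g$, to each of the two factors $U$.

\begin{lem}\label{coefficients}
The object $\cP(n)$ is the quotient of $\coprod_{t\geq0}E_t\otimes V^{\otimes t}$ by the relations $f_i\sim g_i$ with source $E_t\otimes W_i$, $1\leq i\leq t$. Moreover, $E_0\cong\cO(n)$, and $\cO(n)\to\cP(n)$ is induced by the inclusion of the summand $E_0$.
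\end{lem}

\begin{proof}
As $-\otimes V^{\otimes t}$ preserves colimits, the quotient of $\cA(n)$ by (A) is the stated coproduct. The morphisms $\cO_T\otimes W_i\to E_t\otimes W_i$ are jointly epimorphic, so imposing (B) on this quotient amounts to imposing $f_i\sim g_i$.

The morphism $\cO(n)\to\cP(n)$ factors through the morphism $\cO(n)\to E_0$ given by the unmarked corolla. The latter does not depend on $f$ or $g$. It is an isomorphism because, for $U=V=0$, we have $\cP=\cO$ by \eqref{pushout} and $\cP(n)=E_0$ by the first part.
\end{proof}

\begin{thm}\label{filtration}
The morphism $\cO(n)\to\cP(n)$ is the transfinite composition of a sequence
\[
\cO(n)=P_0\longrightarrow P_1\longrightarrow P_2\longrightarrow\cdots
\]
in which $P_{t-1}\to P_t$ is a push-out of $E_t\otimes f^{\odot t}$.
\end{thm}

\begin{proof}
Let $P_t$ be the quotient of $\coprod_{k\leq t}E_k\otimes V^{\otimes k}$ by the relations $f_i\sim g_i$ on words of length at most $t$. By Lemma \ref{coefficients}, $P_0=\cO(n)$ and $\colim_tP_t=\cP(n)$.

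Fix $t\geq1$. For $k<t$ let $\pi_k\colon E_k\otimes V^{\otimes k}\to P_{t-1}$ be the canonical morphism, and put
\[
\psi_i=\pi_{t-1}g_i\colon E_t\otimes W_i\longrightarrow P_{t-1},\qquad1\leq i\leq t.
\]
For $i<j$, the identities \eqref{faces} and the relations which hold in $P_{t-1}$ give
\[
\psi_if_j=\pi_{t-1}f_{j-1}g_i=\pi_{t-2}g_{j-1}g_i=\pi_{t-2}g_ig_j=\pi_{t-1}f_ig_j=\psi_jf_i.
\]
By Lemma \ref{cube}, the $\psi_i$ define a morphism $\psi\colon E_t\otimes Q_t\to P_{t-1}$.

By the definition of $P_t$, a morphism $P_t\to Z$ is a pair of morphisms $\varphi\colon P_{t-1}\to Z$ and $\chi\colon E_t\otimes V^{\otimes t}\to Z$ with $\chi f_i=\varphi\psi_i$ for all $i$. By Lemma \ref{cube}, these equations say that $\chi(E_t\otimes f^{\odot t})=\varphi\psi$. Hence $P_t$ is the push-out of $E_t\otimes f^{\odot t}$ along $\psi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

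From now on $\V$ satisfies the hypotheses of Theorem \ref{main}. Given a class of morphisms $K$, a \emph{relative $K$-cell complex} is a transfinite composition of push-outs of morphisms in $K$.

\begin{defn}[\cite{SS00}]\label{axioms}
The \emph{push-out product axiom} says that $f\odot f'$ is a cofibration whenever $f$ and $f'$ are, and that it is trivial if one of them is. The \emph{monoid axiom} says that relative $K$-cell complexes are weak equivalences, where $K$ consists of the morphisms $E\otimes j$ with $E$ an object and $j$ a trivial cofibration.
\end{defn}

Let $I$ and $J$ be sets of generating cofibrations and generating trivial cofibrations of $\V$ with presentable sources. The product model structure on $\V^{\mathbb N}$ is cofibrantly generated by $I'=\bigcup_ms_m(I)$ and $J'=\bigcup_ms_m(J)$.

\begin{cor}\label{acyclic}
Every relative $\cF(J')$-cell complex in $\Op$ is a weak equivalence in each arity.
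\end{cor}

\begin{proof}
If $f\in J$, then $f^{\odot t}$ is a trivial cofibration for all $t\geq1$ by the push-out product axiom. By Theorem \ref{filtration}, any push-out of $\cF_m(f)$ is therefore a relative $K$-cell complex in each arity. Transfinite compositions of operad morphisms are computed aritywise, and a transfinite composition of relative $K$-cell complexes is again one. The monoid axiom now applies.
\end{proof}

We use Kan's transfer theorem \cite[Theorem 11.3.2]{Hir03} in the following form. Let $\mathscr M$ be a cofibrantly generated model category with generating sets $I'$ and $J'$, and let $F\colon\mathscr M\to\mathscr N$ be a functor to a complete and cocomplete category, with right adjoint $G$. Suppose that the sources of the morphisms in $F(I')$ and $F(J')$ are presentable, and that $G$ takes relative $F(J')$-cell complexes to weak equivalences. Then $\mathscr N$ is a model category, cofibrantly generated by $F(I')$ and $F(J')$, in which a morphism is a weak equivalence or a fibration if and only if its image under $G$ is.

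\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $\Op$ is complete and cocomplete, and that filtered colimits are computed aritywise. Since
\begin{equation}\label{adjunction}
\Op(\cF_m(X),\cO)\cong\V(X,\cO(m)),
\end{equation}
the operad $\cF_m(X)$ is $\lambda$-presentable whenever $X$ is. In particular, the sources of $\cF(I')$ and $\cF(J')$ are presentable. By Corollary \ref{acyclic}, the transfer theorem applies to $\cF\colon\V^{\mathbb N}\to\Op$ and yields the model structure.

Pull-backs, fibrations and weak equivalences of operads are all aritywise, so right properness passes from $\V$ to $\Op$.

Finally, suppose that $\V$ is combinatorial, hence locally $\lambda$-presentable for some $\lambda$. A cocomplete category is locally $\lambda$-presentable if and only if it has a strong generator consisting of $\lambda$-presentable objects \cite[Theorem 1.20]{AR94}. Let $X$ run over such a generator of $\V$, and let $m\geq0$. The functors \eqref{adjunction} are jointly faithful and jointly reflect isomorphisms, so the $\lambda$-presentable operads $\cF_m(X)$ form a strong generator of $\Op$. Thus $\Op$ is locally presentable. Being cofibrantly generated, it is combinatorial.
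\end{proof}

\end{document}
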